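\documentclass[12pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Stable axisymmetric ground states for the gravitational Vlasov--Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct steady states of the system
\[
\partial_tf+v\cdot\nabla_xf+\nabla V\cdot\nabla_vf=0,\qquad -\Delta V=4\pi\int_{\R^3}f\,dv,
\]
which depend on the particle energy $E$ and the axial angular momentum $L$, and we prove their nonlinear stability under axisymmetric perturbations. We first treat the polytropes $A(E_0-E)_+^k|L|^{2l}$. Compactly supported ones exist exactly when $l>-\frac12$ and $0<k<3l+\frac72$, and in this whole range we obtain them as energy minimizers, each of which is orbitally stable. This settles a conjecture of Guo and Rein. We then prescribe all the axisymmetric Casimirs at once. For any bounded data of finite mass, the energy has a minimizer and the set of minimizers is stable. For generic compactly supported data the minimizer is unique up to translation. This gives stable toroidal galaxies with an arbitrarily large fraction of their kinetic energy in rotation.
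\end{abstract}

\section{Introduction}

This paper deals with the existence and the stability of axisymmetric steady states of the gravitational Vlasov--Poisson system
\begin{equation}\label{vp}
\partial_tf+v\cdot\nabla_xf+\nabla V_f\cdot\nabla_vf=0,\qquad
V_f=\frac1{|x|}*\rho_f,\qquad \rho_f=\int_{\R^3}f\,dv .
\end{equation}
Here $f\ge0$ is the density of the stars of a galaxy in $\R^3\times\R^3$, and $-V_f$ is its gravitational potential. We use cylindrical coordinates $(r,\theta,z)$, and call $f$ axisymmetric if $f(Rx,Rv)=f(x,v)$ for every rotation $R$ about the $z$-axis. We look for steady states which are functions of
\[
E_V:=\tfrac12|v|^2-V(x)\quad\text{and}\quad L:=x_1v_2-x_2v_1,\qquad\text{where }V=V_f .
\]

Nonnegative data in $C^1_c$ launch unique global classical solutions \cite{LP,Pf}. These conserve the mass $M(f):=\int f$ and the energy
\[
H(f):=T(f)-D(V_f),\qquad T(f):=\frac12\int|v|^2f,\qquad D(V):=\frac1{8\pi}\int_{\R^3}|\nabla V|^2 .
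\]
For axisymmetric solutions $L$ is constant along characteristics, so every Casimir $\int\Phi(f,L)$ is conserved too. To encode these Casimirs, view $f$ as a function of $y=(r,z,v_r,v_z)$ and $L$. Then $dx\,dv$ becomes $dy\,dL$, with $dy:=2\pi\,dr\,dz\,dv_r\,dv_z$. For each $L$, let $s\mapsto f^\#(s,L)$ be the nonincreasing rearrangement of $f(\cdot,L)$ on $(0,\infty)$. We call $f^\#$ the \emph{profile} of $f$. It is conserved, and
\begin{equation}\label{contr}
\|f_1^\#-f_2^\#\|_1\le\|f_1-f_2\|_1 .
\end{equation}

Spherical steady states are well understood. After the variational results initiated in \cite{GR1}, Lemou, M\'ehats and Rapha\"el proved the stability of the models which decrease in the energy, under spherical perturbations \cite{LMR2} and, for isotropic models, under general ones \cite{LMR3}. Much less is known without spherical symmetry. Axisymmetric states have been constructed by perturbation \cite{Re,Sc,SW1} and by global continuation \cite{SW2}, with no information on stability. Toroidal ones are computed numerically in \cite{AAL}. For conditional stability results on the related problem of rotating gaseous stars, see \cite{LS,Wa}.

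The closest work to ours is that of Guo and Rein \cite{GR2}. They minimize $H(f)+\int\Phi(f,L)$ at fixed mass. Their function $\Phi$ is strictly convex in $f$, bounded below for large $f$ by a multiple of $f^{1+1/k}$ with $k<\frac32$, uniformly in $L$, and subject to monotonicity or scaling conditions. They prove that the set of minimizers is stable under axisymmetric perturbations, and that a single minimizer is stable \emph{provided} it is unique or isolated. Their hypotheses exclude the axisymmetric polytropes
\begin{equation}\label{poly}
Q=A\,(E_0-E_V)_+^k\,|L|^{2l},\qquad l\neq0,
\end{equation}
which go back to Fricke \cite{Fr} and correspond to the Casimir
\[
\cC(f):=\frac k{k+1}\int f^{1+1/k}|L|^{-2l/k}.
\]
At the end of \cite[Section 3]{GR2} they note that their scaling argument works for $l>-1$ and $0<k<l+\frac32$. They conjecture that axial symmetry allows one to handle the weight in the remaining estimates. To our knowledge this has remained open.

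We settle this conjecture under the assumption
\begin{itemize}
\item[$(H_0)$] $l>-\frac12$ and $0<k<3l+\frac72$,
\end{itemize}
which is optimal, see Remark \ref{sharp}. Let $\cF$ be the set of axisymmetric $f\ge0$ for which $M(f)$, $T(f)$ and $\cC(f)$ are finite. Put
\[
\|f\|_e:=\int(1+|v|^2)|f|,\qquad \|f\|_*:=\|f\|_e+\cC(|f|)^{\frac k{k+1}},
\]
and, for $m_1,m_2>0$,
\begin{equation}\label{min1}
h(m_1,m_2):=\inf\{H(f):f\in\cF,\ M(f)=m_1,\ \cC(f)=m_2\}.
\end{equation}

\begin{thm}\label{thm1}
Assume $(H_0)$ and let $m_1,m_2>0$. Then $-\infty<h(m_1,m_2)<0$, and the following hold.
\begin{itemize}
\item[(i)] Let $f_n\in\cF$ satisfy $M(f_n)\to m_1$, $\cC(f_n)\to m_2$ and $\limsup H(f_n)\le h(m_1,m_2)$. Up to a subsequence and vertical translations, $f_n$ converges in $\|\cdot\|_*$ to a minimizer of \eqref{min1}.
\item[(ii)] There are $A>0$ and $E_0<0$ such that every minimizer is a compactly supported steady state of the form \eqref{poly}. Two minimizers with the same profile are vertical translates of each other.
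\item[(iii)] Let $k<l+\frac32$ and $\gamma>0$. Then $H+\gamma\,\cC$ attains its infimum on $\{f\in\cF:M(f)=m_1\}$. For a suitable $m_2$, its minimizers are those of \eqref{min1} and its minimizing sequences satisfy the hypotheses of (i).
\end{itemize}
\end{thm}

Next we prescribe the whole profile, which removes all structural conditions on the Casimir. Our assumption is
\begin{itemize}
\item[$(H_1)$] $g\in L^1\cap L^\infty((0,\infty)\times\R)$ is nonnegative, nonzero, and nonincreasing in $s$.
\end{itemize}
Let $\cE$ be the set of bounded axisymmetric $f\ge0$ with $\|f\|_e<\infty$. The profile of any nonzero $f\in\cE$ satisfies $(H_1)$. We set
\begin{equation}\label{min2}
I(g):=\inf\{H(f):f\in\cE,\ f^\#=g\},
\end{equation}
and write $G(g)$ for the set of minimizers.

\begin{thm}\label{thm2}
Assume $(H_1)$. Then $-\infty<I(g)<0$, $G(g)\ne\emptyset$, and the following hold.
\begin{itemize}
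\item[(i)] Let $f_n\in\cE$ be bounded in $L^\infty$, with $f_n^\#\to g$ in $L^1$ and $\limsup H(f_n)\le I(g)$. Up to a subsequence and vertical translations, $f_n$ converges in $\|\cdot\|_e$ to an element of $G(g)$.
\item[(ii)] Every $Q\in G(g)$ is a steady state $F(E_{V_Q},L)$, with $F$ nonincreasing in the energy, and is symmetric about a horizontal plane. If $g$ has bounded support, so has $Q$. If $g$ vanishes for $|L|$ small, then $Q$ vanishes in a cylinder around the axis.
\end{itemize}
\end{thm}

Fix an integer $j\ge0$. For $S>0$ and a compact interval $Z$ of positive length, let $\cK(S,Z)$ be the cone of those $g\in C^j([0,\infty)\times\R)$ which are nonincreasing in $s$ and vanish outside $[0,S]\times Z$. With the $C^j$ norm it is a complete separable metric space.

\begin{thm}\label{thm3}
\begin{itemize}
\item[(i)] For all $g$ in a dense $G_\delta$ subset of $\cK(S,Z)$, the set $G(g)$ consists of the vertical translates of one steady state.
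\item[(ii)] For each $\kappa>0$ there are $S>0$ and a nonempty open subset of $\cK(S,[1,2])$ on which every $Q\in G(g)$ satisfies
\[
\int(v_r^2+v_z^2)\,Q<\kappa\int|v|^2Q .
\]
\end{itemize}
\end{thm}

\begin{remark}\label{sharp}
If $l\le-\frac12$, then \eqref{poly} is not integrable in $v$. So the part $-1<l\le-\frac12$ of the range proposed in \cite{GR2} has to be discarded. Now let $l>-\frac12$, $k>0$, and let \eqref{poly} be a nonzero compactly supported steady state with bounded potential $V$. Then $E_0<0$ and $\rho_Q=c\,r^{2l}(V+E_0)_+^{p-1}$, with $p=k+l+\frac52$. Put $N=\frac cp\int r^{2l}(V+E_0)_+^p$. Testing the Poisson equation with $V$ and with $x\cdot\nabla V$ gives $2D(V)=pN+|E_0|M(Q)$ and $D(V)=(2l+3)N$. Hence $p<4l+6$, that is, $k<3l+\frac72$.
\end{remark}

The main difficulty is that a minimizing sequence might split along the axis. In \eqref{min2} there is a continuum of constraints, and scaling does not give the strict subadditivity required by the concentration-compactness method \cite{Li}. For finitely many $L^2$ constraints, Shibata \cite{Sh} overcame such a difficulty by a rearrangement which merges two functions into one and strictly lowers their Dirichlet integral. See Ikoma \cite{Ik} and Gou and Jeanjean \cite{GJ} for its use in Schr\"odinger systems.

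We apply this merging to the potential. Both problems reduce to a functional of $V$ alone; for \eqref{min2} we adapt the reduction of \cite{LMR2,LMR3}, which has its origin in \cite{Al,WZS}. Apart from $D(V)$, this functional sees only the distribution of $V$ on each vertical line. Merging two distant wells line by line therefore respects all the constraints at once, and it lowers $D(V)$ by a fixed amount. Steiner symmetrization plays a related role for vortex pairs in \cite{BNL}. Minimization under a full equimeasurability constraint is carried out for a model on the circle in \cite{FLM}.

To pass from the set of minimizers to a single one, we show that minimizers can be told apart by their profiles. For spherical states this idea is due to \cite{LMR1}, where it rests on an ordinary differential equation. Here it becomes a uniqueness problem for a Radon transform. Let $\tau_\zeta$ denote the vertical translation by $\zeta$.

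\begin{thm}\label{thm4}
Let $f(t)$ denote a solution of \eqref{vp} with axisymmetric data $0\le f(0)\in C^1_c(\R^6)$.
\begin{itemize}
\item[(i)] Assume $(H_0)$ and let $Q$ be any minimizer of \eqref{min1}. For each $\eps>0$ there is $\delta>0$ such that
\[
\|f(0)-Q\|_*<\delta\quad\Longrightarrow\quad\sup_{t\ge0}\,\inf_{\zeta\in\R}\|\tau_\zeta f(t)-Q\|_*<\eps .
\]
\item[(ii)] Assume $(H_1)$. For all $B,\eps>0$ there is $\delta>0$ such that, when $\|f(0)\|_\infty\le B$,
\[
\inf_{Q\in G(g)}\|f(0)-Q\|_e<\delta\quad\Longrightarrow\quad\sup_{t\ge0}\,\inf_{Q\in G(g)}\|f(t)-Q\|_e<\eps .
\]
\end{itemize}
\end{thm}

No uniqueness or isolation is assumed in (i). By (ii) and Theorem \ref{thm3}, there are individually stable steady states which avoid the axis and are almost entirely supported by rotation. We make no claim about perturbations which break the axial symmetry.

Section \ref{pre} collects the tools. Theorem \ref{thm1} is proved in Section \ref{s3}, Theorems \ref{thm2} and \ref{thm3} in Section \ref{s4}, and Theorem \ref{thm4} in Section \ref{s5}. The Appendix contains the proof of the uniqueness result, Lemma \ref{radon}.

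\begin{notation}
$X$ is the space of axisymmetric $V\in L^6(\R^3)$ with $\nabla V\in L^2$, normed by $\|\nabla V\|_2$. For $V\ge0$, $V^\star$ is the symmetric nonincreasing rearrangement of $V$ in $z$. We write $\overline V(x)$ for the mean of $V$ over the ball $B(x,2)$. Integrals $\iint dr\,dz$ are over $(0,\infty)\times\R$, and $C$, $c$ are positive constants which may vary.
\end{notation}

\section{Preliminary results}\label{pre}

If $\|f\|_e<\infty$ and $V,V_f\in X$, then $4\pi\int V\rho_f=\int\nabla V\cdot\nabla V_f$, and therefore
\begin{equation}\label{dual}
\int E_Vf+D(V)=H(f)+D(V-V_f).
\end{equation}

For $V\in X$, a function $f=F(E_V,L)\ge0$ with $\rho_f\in L^2_{loc}$ solves $v\cdot\nabla_xf+\nabla V\cdot\nabla_vf=0$ in distributions. For smooth $F$ this is the chain rule. The general case follows by approximation and truncation, because the preimage of a null set under $(E_V,L)$ is null. So $f$ is a steady state as soon as $V=V_f$.

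\begin{lem}\label{sob}
For $\lambda>-1$ and $V\in X$,
\[
\int_{\R^3}r^{2\lambda}|V|^{4\lambda+6}\le C_\lambda\|\nabla V\|_2^{4\lambda+6}.
\]
\end{lem}

For $\lambda\le0$ this is the Hardy--Sobolev--Maz'ya inequality, see \cite{BT}. For $\lambda>0$ the symmetry is needed.

\begin{proof}
We may take $V\in C_c^\infty$ with $\iint|\nabla V|^2r\,dr\,dz=1$. Put $S_\lambda=\iint r^{2\lambda+1}|V|^{4\lambda+6}dr\,dz$. Sobolev's inequality bounds $S_0$. For $\lambda\ge\frac12$, apply the planar inequality $\|u\|_2\le\|\nabla u\|_1$ to $u=r^{\lambda+1/2}|V|^{2\lambda+3}$. Integrating by parts in $r$ the term in which the derivative falls on the weight, we get
\[
S_\lambda^{1/2}\le C\iint r^{\lambda+1/2}|V|^{2\lambda+2}|\nabla V|\,dr\,dz\le CS_{\lambda-1/2}^{1/2}.
\]
This bounds $S_{1/2},S_1,S_{3/2},\dots$, and H\"older's inequality then covers all $\lambda\ge0$. For $-1<\lambda<0$, an integration by parts gives
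\[
S_\lambda\le C\iint r^{2\lambda+2}|V|^{4\lambda+5}|\nabla V|\,dr\,dz\le CS_{2\lambda+1}^{1/2}.
\]
Finitely many iterations of $\lambda\mapsto2\lambda+1$ lead to a nonnegative index.
\end{proof}

The next lemma is a quantitative form of Shibata's strict inequality \cite{Sh}. The proof counts preimages, as in \cite{Du}.

\begin{lem}\label{merge}
Let $0\le u\in L^6(\R)$ be locally absolutely continuous, with $u'\in L^2$. Suppose that $z_1<z_0<z_2$, that $u(z_1),u(z_2)\ge2\delta>0$ and $u(z_0)\le\delta$, and that $|\{u>\delta\}|\le d$. Then
\[
\int_\R|u'|^2-\int_\R|(u^\star)'|^2\ge\frac{12\,\delta^2}{d}.
\]
\end{lem}

\begin{proof}
Note that $u$ vanishes at infinity. Let $\mu(t)=|\{u>t\}|$, and let $n(t)$ be the number of solutions of $u=t$. By the area formula, for a.e. $t\in(0,\max u)$ the derivative $u'$ exists and is nonzero on $\{u=t\}$, and $|\mu'(t)|\ge\sum_{u=t}|u'|^{-1}$. The area formula and the Cauchy--Schwarz inequality give
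\[
\int|u'|^2=\int_0^{\max u}\sum_{u=t}|u'|\,dt\ge\int_0^{\max u}\frac{n(t)^2}{|\mu'(t)|}\,dt .
\]
For $u^\star$, which has the same $\mu$, this is an equality with $n=2$. For $u$ we have $n\ge2$ on $(0,\max u)$ and $n\ge4$ on $(\delta,2\delta)$. So the difference is at least $12\int_\delta^{2\delta}|\mu'|^{-1}dt\ge12\delta^2/\mu(\delta)$.
\end{proof}

Rearrangement in $z$ is a contraction in $L^2$ on each line, so it does not increase the $L^2$ norms of horizontal difference quotients. Hence, for $0\le V\in X$, we have $V^\star\in X$ and
\begin{equation}\label{ps}
8\pi\big(D(V)-D(V^\star)\big)\ge\int_{\R^2}\Big(\int_\R|\partial_zV|^2dz-\int_\R|\partial_zV^\star|^2dz\Big)dx_1dx_2 .
\end{equation}
The integrand on the right is nonnegative.

If $V\ge0$ lies in a bounded subset of $X$, then for $\delta>0$ and any measurable set $U$,
\begin{equation}\label{van}
|\{V>\delta\}\cap U|\le C_\delta\sup_{x\in U}\overline V(x)^{2/3}.
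\end{equation}
Indeed, $u=(V-\delta/2)_+$ is bounded in $H^1$. If $K$ is a unit cube containing a point $x\in U$, then $|\{V>\delta\}\cap K|$ is at most $C_\delta\overline V(x)$, and also at most $C_\delta\|u\|_{H^1(K)}^6$. It is thus at most $C_\delta\overline V(x)^{2/3}\|u\|^2_{H^1(K)}$, and we sum over a grid of cubes.

\begin{lem}\label{tight}
Let $V_n\ge0$ be bounded in $X$, with $\liminf_n\sup\overline{V_n}>0$. Assume that either
\begin{itemize}
\item[(a)] $V_n=V_n^\star$ for all $n$, or
\item[(b)] each $V_n$ is superharmonic, and $D(V_n)-D(V_n^\star)\to0$.
\end{itemize}
Then, after vertical translations,
\begin{equation}\label{decay}
\lim_{R\to\infty}\limsup_{n\to\infty}\sup_{|x|\ge R}\overline{V_n}(x)=0 .
\end{equation}
\end{lem}

\begin{proof}
The ball $B(x,2)$ has at least $c\,r(x)$ disjoint rotated copies. The $L^6$ bound thus gives $\overline{V_n}(x)^6\le C/r(x)$. In case (a), moving the ball toward the plane $z=0$ gives in the same way $\overline{V_n}(x)^6\le C/|z(x)|$, and \eqref{decay} follows.

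In case (b), pick $x_n$ with $\overline{V_n}(x_n)\ge c$. Then $r(x_n)$ is bounded, and we translate so that $z(x_n)=0$. If \eqref{decay} fails, then along a subsequence there are points $x_n'$ with $|x_n'|\to\infty$ and $\overline{V_n}(x_n')\ge c$. Again $r(x_n')$ is bounded, so $\zeta_n:=z(x_n')$ satisfies $|\zeta_n|\to\infty$.

Let $B'$ be the unit disc of $\R^2$. By the super-mean value inequality on balls of a fixed large radius, there is $\delta>0$ independent of $n$ such that
\[
V_n\ge2\delta\quad\text{on }B'\times(-1,1)\text{ and on }B'\times(\zeta_n-1,\zeta_n+1).
\]
Also $|\{V_n>\delta\}|\le C$. So there is $d$ independent of $n$ such that $|\{z:V_n(x',z)>\delta\}|\le d$ for all $x'$ in a subset of $B'$ of area at least $\pi/2$. Once $|\zeta_n|>d+2$, Lemma \ref{merge} applies on almost every such line. By \eqref{ps}, $D(V_n)-D(V_n^\star)\ge3\delta^2/(4d)$, which contradicts (b).
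\end{proof}

We shall also use the following observation from \cite[Section 3]{GR2}. Let $f^\star$ be the rearrangement of $f$ in $z$, at fixed $(x_1,x_2,v)$. It has the same profile and the same kinetic energy as $f$. By the strict Riesz inequality \cite[Theorems 3.7 and 3.9]{LL} on pairs of vertical lines, $D(V_{f^\star})>D(V_f)$ unless $f$ is a vertical translate of $f^\star$. Thus every minimizer $Q$ of \eqref{min1} or \eqref{min2} has a translate with $Q=Q^\star$, and then $V_Q=V_Q^\star$. We call this translate \emph{centered}.

Finally, let $V$ be continuous, axisymmetric and vanishing at infinity. For $e<0$ we set
\begin{equation}\label{aV}
a_V(e,L):=|\{y:E_V(y,L)<e\}|=4\pi^2\iint\Big(V-\frac{L^2}{2r^2}+e\Big)_+dr\,dz .
\end{equation}
This function is finite and continuous, and it is convex and nondecreasing in $e$.

\begin{lem}\label{radon}
Let $V=V^\star$ and $W=W^\star$ be nonnegative, continuous, axisymmetric and vanishing at infinity. Let $\Omega\subset(-\infty,0)\times(\R\setminus\{0\})$ be open, and such that $(e,L)\in\Omega$ and $e'<e$ imply $(e',L)\in\Omega$. If $a_V=a_W$ on $\Omega$, then
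\[
\{y:E_V(y,L)<e\}=\{y:E_W(y,L)<e\}\quad\text{for all }(e,L)\in\Omega .
\]
\end{lem}

The proof is given in the Appendix.

\section{Proof of Theorem \ref{thm1}}\label{s3}

Put $p=k+l+\frac52$, $q=4l+6$ and $w=|L|^{2l}$. By $(H_0)$, $2<p<q$. Since $l>-\frac12$, homogeneity gives a constant $c_0\in(0,\infty)$ such that, for $b\in\R$,
\[
\int\big(b-\tfrac12|v|^2\big)_+^kw\,dv=c_0r^{2l}b_+^{p-1},\qquad
\frac1{k+1}\int\big(b-\tfrac12|v|^2\big)_+^{k+1}w\,dv=\frac{c_0}pr^{2l}b_+^p .
\]
We define
\[
\cN(V):=\frac{c_0}p\int_{\R^3}r^{2l}(V-1)_+^p,\qquad
\Sigma:=\sup_{V\in X\setminus\{0\}}\frac{\cN(V)}{D(V)^{q/2}} .
\]
Problems of this type are classical for vortex rings \cite{FB}. As $(V-1)_+^p\le|V|^q$, Lemma \ref{sob} gives $0<\Sigma<\infty$. The quotient is invariant under $V\mapsto V(\cdot/\lambda)$. Define $D_*,N_*,M_*,C_*>0$ by
\[
N_*=\Sigma D_*^{q/2}=\frac{2D_*}q,\qquad M_*=(q-p)N_*,\qquad C_*=kN_* .
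\]
Since $q-p+k+1=\frac34q$, we have $M_*+C_*+N_*=\frac32D_*$.

\begin{lem}\label{maxseq}
Let $0\le W_n\in X$ satisfy $D(W_n)\to D_*$ and $\cN(W_n)\to N_*$. Assume that $W_n=W_n^\star$ for all $n$, or that all $W_n$ are superharmonic. Up to a subsequence and vertical translations, $W_n\to W$ in $X$, where $D(W)=D_*$ and $\cN(W)=N_*$.
\end{lem}

\begin{proof}
We have $\cN(W_n)=\cN(W_n^\star)\le\Sigma D(W_n^\star)^{q/2}$, so $D(W_n)-D(W_n^\star)\to0$. Choose $\sigma>1$ with $l\sigma>-1$ and $p\sigma\le4l\sigma+6$. By Lemma \ref{sob} with $\lambda=l\sigma$, the functions $r^{2l}(W_n-1)_+^p$ are bounded in $L^\sigma$. Hence, for every measurable set $U$,
\begin{equation}\label{ui}
\int_Ur^{2l}(W_n-1)_+^p\le C\,|\{W_n>1\}\cap U|^{1-1/\sigma}.
\end{equation}
With $U=\R^3$, \eqref{ui} and \eqref{van} show that $\liminf\sup\overline{W_n}>0$. So Lemma \ref{tight} applies. We translate, and assume that $W_n\to W$ weakly in $X$ and a.e. By \eqref{van}, \eqref{decay} and \eqref{ui}, the integrands of $\cN(W_n)$ are tight and uniformly integrable. Vitali's theorem gives $\cN(W)=N_*$. The definition of $\Sigma$ then forces $D(W)\ge D_*$, and the convergence is strong.
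\end{proof}

Such a function $W$ exists. Indeed, take a maximizing sequence for $\Sigma$, replace each term $V$ by $|V|^\star$, and dilate it so that $D=D_*$.

\begin{lem}\label{QW}
Let $0\le W\in X$ satisfy $D(W)=D_*$ and $\cN(W)=N_*$. Then $Q_W:=(-1-E_W)_+^kw$ is a compactly supported steady state in $\cF$, and
\[
V_{Q_W}=W,\qquad M(Q_W)=M_*,\qquad\cC(Q_W)=C_* .
\]
Moreover, $W$ is continuous and vanishes at infinity.
\end{lem}

\begin{proof}
The function $W$ maximizes $\cN-\Sigma D^{q/2}$ on $X$, and $\frac q2\Sigma D_*^{q/2-1}=1$. Therefore
\[
-\Delta W=4\pi c_0r^{2l}(W-1)_+^{p-1}=4\pi\rho_{Q_W}.
\]
This holds first against axisymmetric test functions, and then against all of them by averaging over rotations.

Write the equation as $-\Delta W=bW$, with $0\le b\le Cr^{2l}W^{p-2}\one_{\{W>1\}}$. By $(H_0)$ there is $\sigma>\frac32$ with $l\sigma>-1$ and $(p-2)\sigma\le4l\sigma+6$. Lemma \ref{sob} gives $b\in L^\sigma(\R^3)$. The local boundedness estimate \cite[Theorem 4.1]{HL} yields
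\[
\sup_{B(x,1)}W\le C\|W\|_{L^6(B(x,2))}\quad\text{for all }x.
\]
So $W$ is bounded and vanishes at infinity. It follows that $Q_W$ has compact support, and that $\rho_{Q_W}\le Cr^{2l}$ belongs to $L^2$. Hence $W=V_{Q_W}$ is continuous and $Q_W$ is a steady state. Directly, $\cC(Q_W)=k\cN(W)=C_*$. Finally, $qN_*=2D_*=\int W\rho_{Q_W}=pN_*+M(Q_W)$.
\end{proof}

Let $f\in\cF$, $V\in X$ and $t>0$, and put $a=-t-E_V$. By Young's inequality,
\[
Y:=\frac{kt}{k+1}f^{1+1/k}w^{-1/k}+\frac{t^{-k}}{k+1}a_+^{k+1}w-af\ \ge\ 0,
\]
with equality exactly where $f=(a_+/t)^kw$. Integrating, we obtain
\begin{equation}\label{young}
\int E_Vf=-t\big(M(f)+\cC(f)\big)-t^{p-k}\cN(V/t)+\int Y .
\end{equation}
For $t=1$, $V\ge0$ and $D(V)\le1$, this gives
\[
\int V\rho_f\le T(f)+M(f)+\cC(f)+\Sigma .
\]
By duality and averaging over rotations, $V_f\in X$. By homogeneity, and splitting a signed $f$ into its two parts,
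\begin{equation}\label{field}
\|\nabla V_f\|_2\le C\|f\|_* .
\end{equation}
This is the control of the potential energy anticipated in \cite{GR2}. In particular, $H$ is continuous for $\|\cdot\|_*$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Consider the scaling $f\mapsto\lambda^2\mu f(\lambda x,\mu v)$. It multiplies $M$ by $\lambda^{-1}\mu^{-2}$, $H$ by $\lambda^{-1}\mu^{-4}$, and $\cC/M$ by $(\lambda^{2+2l}\mu^{1+2l})^{1/k}$. It preserves steady states and the form \eqref{poly}. It acts transitively on the pairs $(m_1,m_2)$, because $2l+3\ne0$. So it suffices to prove (i) and (ii) for $(m_1,m_2)=(M_*,C_*)$.

(i) For $0\ne f\in\cF$, take $V=V_f$ and define $t$ by $D(V)=D_*t^{3/2}$. Since $p-k-1=q/4$, the identities \eqref{dual} and \eqref{young} give
\begin{equation}\label{master}
\begin{split}
H(f)+\frac{D_*}2={}&D_*\Big(t^{3/2}-\frac32t+\frac12\Big)+t\big(N_*-t^{q/4}\cN(V/t)\big)+\int Y\\
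&-t\big(M(f)-M_*+\cC(f)-C_*\big).
\end{split}
\end{equation}
The first term on the right is nonnegative and vanishes only at $t=1$. The second is nonnegative, since $\cN(V/t)\le\Sigma D(V/t)^{q/2}=N_*t^{-q/4}$. So is the third. All four terms vanish for $f=Q_W$. Hence $h(M_*,C_*)=-D_*/2$, and every $Q_W$ is a minimizer.

Let $f_n$ be as in (i), with associated $V_n$, $t_n$ and $Y_n$. By \eqref{master}, $t_n$ is bounded. Then the last term tends to zero, and so does each of the other three. Thus $H(f_n)\to-D_*/2$ and $t_n\to1$, and the superharmonic functions $W_n=V_n/t_n$ satisfy the hypotheses of Lemma \ref{maxseq}.

Up to a subsequence and translations, $V_n\to W$ in $X$ and a.e., and $Y_n\to0$ a.e. As a function of $f\ge0$, $Y$ is coercive and has a single zero, so $f_n\to Q_W$ a.e. The quantities $M(f_n)$, $\cC(f_n)$ and $T(f_n)=H(f_n)+D(V_n)$ converge to their values at $Q_W$. The Riesz--Scheff\'e lemma gives $\|f_n-Q_W\|_*\to0$.

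(ii) By \eqref{master}, every minimizer is one of the $Q_W$. So it has the form \eqref{poly}, with $A=1$ and $E_0=-1$. Let $Q_V$ and $Q_W$ be centered minimizers with the same profile. For $L\ne0$ and $t>0$,
\[
|\{y:Q_V(y,L)>t\}|=a_V\big(-1-(t/w)^{1/k},L\big),
\]
and likewise for $W$. By continuity, $a_V=a_W$ on $(-\infty,-1)\times(\R\setminus\{0\})$. Lemma \ref{radon} gives $Q_V=Q_W$.

(iii) The scaling above shows that
\[
h(m_1,m_2)=-c\,m_1^{3-4/q}\,(m_2/m_1)^{\frac{2k}{2l+3}} .
\]
If $k<l+\frac32$, the exponent of $m_2$ is less than $1$. Then $m\mapsto\gamma m+h(m_1,m)$ has a unique minimum point $m_2>0$, and any sequence along which it tends to its minimum converges to $m_2$. Since $H(f)\ge h(m_1,\cC(f))$ when $M(f)=m_1$, the claim follows.
\end{proof}

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}\label{s4}

Let $\cV$ be the set of continuous $V\in X$ which vanish at infinity and satisfy $V\ge c/(1+|x|)$ for some $c>0$. It is invariant under $V\mapsto V^\star$. We recall the standard estimates, see \cite{LMR3},
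\begin{equation}\label{interp}
\|\rho_f\|_{5/3}\le C\|f\|_\infty^{2/5}T(f)^{3/5},\qquad
D(V_f)\le CM(f)^{7/6}\|f\|_\infty^{1/3}T(f)^{1/2}.
\end{equation}
Moreover, $V_f\in\cV$ for $0\ne f\in\cE$, and $\|V_f\|_{C^{0,1/5}(\R^3)}\le C(\|\rho_f\|_1+\|\rho_f\|_{5/3})$.

Let $V\in\cV$. The lower bound on $V$ and \eqref{aV} give $a_V(e,L)\to\infty$ as $e\to0^-$. By convexity, $a_V$ is strictly increasing in $e$ where it is positive. So for $s>0$ the equation $a_V(e,L)=s$ has a unique solution $e=\eps_V(s,L)$. It lies in $(-\|V\|_\infty,0)$ and is continuous in $(s,L)$. We put $\eps_V(0,L):=\eps_V(0^+,L)$. From \eqref{aV},
\begin{equation}\label{eps}
\eps_{V^\star}=\eps_V,\qquad|\eps_V-\eps_W|\le\|V-W\|_\infty .
\end{equation}
For $g$ satisfying $(H_1)$, define
\begin{gather*}
g^V:=g\big(a_V(E_V,L),L\big)\one_{\{E_V<0\}},\\
\Lambda_g(V):=\int\eps_V\,g\,ds\,dL,\qquad J_g(V):=D(V)+\Lambda_g(V).
\end{gather*}
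For each $L$, the map $y\mapsto a_V(E_V,L)$ sends $dy$ on $\{E_V<0\}$ to Lebesgue measure on $(0,\infty)$. Hence $g^V\in\cE$, its profile is $g$, and $\int E_Vg^V=\Lambda_g(V)$. By \eqref{dual},
\begin{equation}\label{upper}
J_g(V)=H(g^V)+D(V-V_{g^V})\ge I(g).
\end{equation}

\begin{lem}\label{bath}
Let $V\in\cV$ and $f\in\cE$. Put $\mu_g(t,L)=|\{s:g(s,L)>t\}|$ and $e(t,L)=\eps_V(\mu_g(t,L),L)$, and let
\[
R_V(f):=\int_0^\infty\!\!\int|E_V-e(t,L)|\,\big|\one_{\{f>t\}}-\one_{\{g^V>t\}}\big|\,dy\,dL\,dt .
\]
Then
\[
\Big|\int E_Vf-\Lambda_g(V)-R_V(f)\Big|\le\|V\|_\infty\|f^\#-g\|_1 .
\]
\end{lem}

\begin{proof}
Up to a null set, $\{g^V>t\}=\{E_V<e(t,L)\}$. So the product $(E_V-e)(\one_{\{f>t\}}-\one_{\{g^V>t\}})$ is nonnegative. The layer cake formula gives
\[
\int E_V(f-g^V)=R_V(f)+\int e(t,L)\,(\mu_{f^\#}-\mu_g)\,dt\,dL .
\]
It remains to note that $|e|\le\|V\|_\infty$ and $\int|\mu_{f^\#}-\mu_g|\,dt\,dL=\|f^\#-g\|_1$.
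\end{proof}

Taking $V=V_f$ and using \eqref{dual}, we get, for $0\ne f\in\cE$,
\begin{equation}\label{lower}
H(f)\ge J_g(V_f)+R_{V_f}(f)-\|V_f\|_\infty\|f^\#-g\|_1 .
\end{equation}
Together with \eqref{upper}, this shows that $I(g)=\inf_\cV J_g$.

\begin{proof}[Proof of Theorem \ref{thm2}]
By \eqref{interp}, $I(g)>-\infty$. The dilation $f_\lambda(x,v)=f(\lambda x,v/\lambda)$ preserves the profile, and
\begin{equation}\label{dil}
H(f_\lambda)=\lambda^2T(f)-\lambda D(V_f).
\end{equation}
Letting $\lambda\to0$ shows that $I(g)<0$.

(i) Let $V_n=V_{f_n}$. By \eqref{interp}, $T(f_n)$ is bounded, and $V_n$ is bounded in $X$ and in $C^{0,1/5}$. By \eqref{upper} and \eqref{lower}, both $J_g(V_n)$ and $H(f_n)$ tend to $I(g)$. By \eqref{eps},
\[
0\le D(V_n)-D(V_n^\star)=J_g(V_n)-J_g(V_n^\star)\le J_g(V_n)-I(g)\to0 .
\]
Also $-H(f_n)\le D(V_n)\le\frac12M(f_n)\|V_n\|_\infty$. So $\|V_n\|_\infty\ge c$ for large $n$, and the H\"older bound gives $\sup\overline{V_n}\ge c$. Thus Lemma \ref{tight}(b) applies.

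By \eqref{decay}, equicontinuity and the Arzel\`a--Ascoli theorem, a translated subsequence converges uniformly on $\R^3$ to a function $V\not\equiv0$ which vanishes at infinity. The convergence also holds in $X$, because
\[
2D(V_n-V_m)=\int(V_n-V_m)(\rho_{f_n}-\rho_{f_m})\le C\|V_n-V_m\|_\infty .
\]
The limit is nonnegative and superharmonic, so $V\in\cV$ by the minimum principle. By \eqref{eps}, $J_g(V)=I(g)$. Now \eqref{upper} shows that $Q:=g^V$ belongs to $G(g)$ and that $V_Q=V$.

By \eqref{dual}, $\int E_Vf_n\to I(g)-D(V)=\Lambda_g(V)$. Lemma \ref{bath} then gives $R_V(f_n)\to0$. The set $\{(y,L,t):0<t<Q(y,L)\}$ has finite measure, and $|E_V-e|>0$ a.e. on it. So the measure of its subset $\{f_n\le t\}$, which equals $\int(Q-f_n)_+$, tends to zero. Since $M(f_n)\to M(Q)$, we get $f_n\to Q$ in $L^1$. Finally $T(f_n)=H(f_n)+D(V_n)\to T(Q)$, and Scheff\'e's lemma gives $\|f_n-Q\|_e\to0$. Applied to a minimizing sequence, this also proves $G(g)\ne\emptyset$.

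(ii) Let $Q\in G(g)$ and $V=V_Q$. By \eqref{lower}, $J_g(V)=I(g)$ and $R_V(Q)=0$. Hence $Q=g^V$, which is a nonincreasing function of $E_V$ for each $L$. Since $\rho_Q$ is bounded, $Q$ is a steady state. Its symmetry was noted in Section \ref{pre}.

Suppose that $g$ vanishes for $s>S$ and for $|L|>L_1$. Then $E_V\le\eps_V(S,L_1)<0$ on $\{Q>0\}$, so this set is bounded. In all cases $L^2/(2r^2)<\|V\|_\infty$ on $\{Q>0\}$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(i)]
We use a Baire argument in the manner of Ma\~n\'e \cite{Ma}. Write $\cK=\cK(S,Z)$. The function $I$ is an infimum of continuous affine functions of $g$, so it is concave and upper semicontinuous on $\cK\setminus\{0\}$. By Theorem \ref{thm2}(i), it follows that
\begin{equation}\label{usc}
\begin{gathered}
\text{if }g_n\to g\ne0\text{ in }\cK\text{ and }Q_n\in G(g_n),\text{ then a translated}\\
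\text{subsequence of }Q_n\text{ converges in }\|\cdot\|_e\text{ to an element of }G(g).
\end{gathered}
\end{equation}
The potentials then converge uniformly. For $\psi\in\cK$, set
\[
\omega_\psi(g):=\sup\{\Lambda_\psi(V_Q)-\Lambda_\psi(V_{Q'}):Q,Q'\in G(g)\}\ge0 .
\]
The functional $\Lambda_\psi$ is invariant under vertical translations. So $\omega_\psi$ is upper semicontinuous, by \eqref{usc} and \eqref{eps}, and $\{\omega_\psi=0\}$ is a $G_\delta$ set.

This set is dense. Indeed, for $t>0$ and $Q\in G(g+t\psi)$, the number $\Lambda_\psi(V_Q)$ is a supergradient at $t$ of the concave function $t\mapsto I(g+t\psi)$. Hence $\omega_\psi(g+t\psi)=0$ for all but countably many $t>0$.

Let $\psi$ run through a countable dense subset of $\cK$. The intersection of the sets $\{\omega_\psi=0\}$ is a dense $G_\delta$ set. Take $g$ in it, and let $Q,Q'\in G(g)$ be centered, with potentials $V$ and $W$. Then
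\[
\int(\eps_V-\eps_W)\,\psi\,ds\,dL=0\quad\text{for all }\psi\in\cK.
\]
The linear span of $\cK$ contains all products $\alpha(s)\beta(L)$ of test functions on $(0,S)$ and on the interior $\mathring Z$ of $Z$. Hence $\eps_V=\eps_W$ on $(0,S]\times Z$. It follows that $a_V=a_W$ on
\[
\Omega=\{(e,L):L\in\mathring Z\setminus\{0\},\ e<\eps_V(S,L)\}.
\]
By Lemma \ref{radon}, $E_V$ and $E_W$ have the same sublevel sets for $(e,L)\in\Omega$. Since $g$ vanishes outside $[0,S]\times Z$, we conclude that $Q=g^V=g^W=Q'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(ii)]
Fix $0\ne g\in\cK(1,[1,2])$, and put $g_\sigma(s,L)=\sigma^{-1}g(s/\sigma,L)$. Then $g_\sigma\in\cK(\sigma,[1,2])$. We first claim that, for each $\alpha\in(0,1)$,
\begin{equation}\label{slow}
|I(g_\sigma)|\le C_\alpha\sigma^{-\alpha}.
\end{equation}
Let $f^\#=g_\sigma$, and let $\nu=2\pi r\rho_f$. Then $f\le C/\sigma$, and $f$ is supported in $1\le L\le2$. Hence
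\[
\iint\nu\,dr\,dz=\|g\|_1,\qquad\iint\frac\nu{r^2}\,dr\,dz\le2T(f),\qquad\iint\nu^2\,dr\,dz\le\frac C\sigma T(f).
\]
The last bound is obtained as usual, by splitting the integral over $(v_r,v_z)$ at an optimal radius. If $d$ is the distance between $(r,z)$ and $(\tilde r,\tilde z)$, then
\[
|x-\tilde x|^2=d^2+4r\tilde r\sin^2\tfrac{\theta-\tilde\theta}2\ge d^{2\alpha}\big(4r\tilde r\sin^2\tfrac{\theta-\tilde\theta}2\big)^{1-\alpha}.
\]
We integrate in the angles, and use the planar Hardy--Littlewood--Sobolev inequality and H\"older's inequality. This gives
\[
D(V_f)\le C\big\|r^{-\frac{1-\alpha}2}\nu\big\|_{L^{4/(4-\alpha)}(dr\,dz)}^2
\le C\,T(f)^{\frac{1-\alpha}2}\Big(\frac{T(f)}\sigma\Big)^{\frac\alpha2}=C\sigma^{-\alpha/2}T(f)^{1/2},
\]
and \eqref{slow} follows.

Now let $Q\in G(g_\sigma)$. By \eqref{dil}, $D(V_Q)=2T(Q)$, so $T(Q)=|I(g_\sigma)|$. The function $2Q(r,z,\sqrt2v_r,\sqrt2v_z,L)$ has profile $g_{\sigma/2}$ and the same spatial density as $Q$. Therefore
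\[
I(g_{\sigma/2})\le I(g_\sigma)-\frac14\int(v_r^2+v_z^2)\,Q .
\]
Suppose that for every $\sigma=2^{-n}$ some $Q\in G(g_\sigma)$ violates the inequality in (ii). Then $|I(g_{2^{-n}})|\ge(1+\kappa/2)^n|I(g)|$ for all $n$. This contradicts \eqref{slow} when $2^\alpha<1+\kappa/2$. So for some $\sigma$ the inequality holds on all of $G(g_\sigma)$. By \eqref{usc}, it persists in a neighborhood of $g_\sigma$ in $\cK(\sigma,[1,2])$.
\end{proof}

\section{Proof of Theorem \ref{thm4}}\label{s5}

\begin{proof}[Proof of (i)]
If the assertion fails, there are $\eps>0$, solutions $f_n$ and times $t_n$ such that
\[
\|f_n(0)-Q\|_*\to0,\qquad\inf_\zeta\|\tau_\zeta f_n(t_n)-Q\|_*\ge\eps .
\]
By \eqref{field} and the conservation of $M$, $\cC$ and $H$, Theorem \ref{thm1}(i) applies to $f_n(t_n)$. So a translated subsequence converges in $\|\cdot\|_*$ to a minimizer $Q'$. The profile is conserved and invariant under vertical translations. Hence \eqref{contr} gives
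\[
(Q')^\#=\lim f_n(t_n)^\#=\lim f_n(0)^\#=Q^\# .
\]
By Theorem \ref{thm1}(ii), $Q'$ is a vertical translate of $Q$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\|f_n(0)\|_\infty\le B$ and $\|f_n(0)-Q_n\|_e\to0$, with $Q_n\in G(g)$. By \eqref{contr}, $f_n(0)^\#\to g$ in $L^1$. By \eqref{interp} applied to $|f_n(0)-Q_n|$, we have $H(f_n(0))\to I(g)$. The energy, the profile and the $L^\infty$ norm are conserved. So Theorem \ref{thm2}(i) applies to $f_n(t_n)$ for any times $t_n$, and to every subsequence. Since $G(g)$ is invariant under vertical translations, the distance from $f_n(t_n)$ to $G(g)$ tends to zero.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{radon}]
In the variables $(r^{-2},V)$, the lemma is a local support theorem for the Radon transform; compare \cite{St}. We give a direct proof by moments. Put
\[
\phi_V=\Big(V-\frac{L^2}{2r^2}+e\Big)_+ ,
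\]
and define $\phi_W$ in the same way. For $n\ge0$ and $i=1,2$, set
\[
A_{n,i}(e,L)=\iint r^{-2n}\big(\phi_V^i-\phi_W^i\big)\,dr\,dz .
\]
Since $e<0$ and $L\ne0$, the integrand is supported in a compact subset of $\{r>0\}$, locally uniformly in $(e,L)$. We may therefore differentiate under the integral sign, and we find
\[
\partial_eA_{n,2}=2A_{n,1},\qquad\partial_LA_{n,2}=-2L\,A_{n+1,1}.
\]
Also $A_{n,2}=0$ when $e<-\max(\|V\|_\infty,\|W\|_\infty)$.

By hypothesis, $A_{0,1}=0$ on $\Omega$. Suppose that $A_{n,1}=0$ on $\Omega$. Integrating in $e$ from $-\infty$ gives $A_{n,2}=0$ on $\Omega$. Differentiating in $L$ then gives $A_{n+1,1}=0$ on $\Omega$. Thus all the $A_{n,1}$ vanish on $\Omega$.

Fix $(e,L)\in\Omega$. The function $r\mapsto\int_\R(\phi_V-\phi_W)\,dz$ is continuous, has compact support in $(0,\infty)$, and is orthogonal to every polynomial in $r^{-2}$. By the Weierstrass theorem it vanishes identically. The same holds with $e-t$ in place of $e$, for all $t\ge0$. Hence, for every $r>0$,
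\[
\int_\R(\phi_V-t)_+\,dz=\int_\R(\phi_W-t)_+\,dz\quad\text{for all }t\ge0 .
\]
So $\phi_V(r,\cdot)$ and $\phi_W(r,\cdot)$ are equimeasurable. Both are continuous, even and nonincreasing in $|z|$, and thus they coincide. Finally, $\{E_V<e\}=\{v_r^2+v_z^2<2\phi_V\}$, and likewise for $W$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Al} J.-J. Aly, On the lowest energy state of a collisionless self-gravitating system under phase space volume constraints, Mon. Not. R. Astron. Soc. 241 (1989).
\bibitem{AAL} E. Ames, H. Andr\'easson, A. Logg, On axisymmetric and stationary solutions of the self-gravitating Vlasov system, Classical Quantum Gravity 33 (2016).
\bibitem{BT} M. Badiale, G. Tarantello, A Sobolev--Hardy inequality with applications to a nonlinear elliptic equation arising in astrophysics, Arch. Ration. Mech. Anal. 163 (2002).
\bibitem{BNL} G. R. Burton, H. J. Nussenzveig Lopes, M. C. Lopes Filho, Nonlinear stability for steady vortex pairs, Comm. Math. Phys. 324 (2013).
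\bibitem{Du} G. F. D. Duff, A general integral inequality for the derivative of an equimeasurable rearrangement, Canad. J. Math. 28 (1976).
\bibitem{FLM} M. Fontaine, M. Lemou, F. M\'ehats, Stable ground states for the HMF Poisson model, arXiv:1709.02234.
\bibitem{FB} L. E. Fraenkel, M. S. Berger, A global theory of steady vortex rings in an ideal fluid, Acta Math. 132 (1974).
\bibitem{Fr} W. Fricke, Dynamische Begr\"undung der Geschwindigkeitsverteilung im Sternsystem, Astron. Nachr. 280 (1952).
\bibitem{GJ} T. Gou, L. Jeanjean, Multiple positive normalized solutions for nonlinear Schr\"odinger systems, Nonlinearity 31 (2018).
\bibitem{GR1} Y. Guo, G. Rein, Stable steady states in stellar dynamics, Arch. Ration. Mech. Anal. 147 (1999).
\bibitem{GR2} Y. Guo, G. Rein, Stable models of elliptical galaxies, Mon. Not. R. Astron. Soc. 344 (2003); arXiv:astro-ph/0203274.
\bibitem{HL} Q. Han, F. Lin, Elliptic Partial Differential Equations, 2nd ed., Courant Lecture Notes 1, AMS, 2011.
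\bibitem{Ik} N. Ikoma, Compactness of minimizing sequences in nonlinear Schr\"odinger systems under multiconstraint conditions, Adv. Nonlinear Stud. 14 (2014).
\bibitem{LMR1} M. Lemou, F. M\'ehats, P. Rapha\"el, Stable ground states for the relativistic gravitational Vlasov--Poisson system, Comm. Partial Differential Equations 34 (2009).
\bibitem{LMR2} M. Lemou, F. M\'ehats, P. Rapha\"el, A new variational approach to the stability of gravitational systems, Comm. Math. Phys. 302 (2011).
\bibitem{LMR3} M. Lemou, F. M\'ehats, P. Rapha\"el, Orbital stability of spherical galactic models, Invent. Math. 187 (2012).
\bibitem{LL} E. H. Lieb, M. Loss, Analysis, 2nd ed., AMS, 2001.
\bibitem{Li} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, parts 1 and 2, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984).
\bibitem{LP} P.-L. Lions, B. Perthame, Propagation of moments and regularity for the 3-dimensional Vlasov--Poisson system, Invent. Math. 105 (1991).
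\bibitem{LS} T. Luo, J. Smoller, Existence and non-linear stability of rotating star solutions of the compressible Euler--Poisson equations, Arch. Ration. Mech. Anal. 191 (2009).
\bibitem{Ma} R. Ma\~n\'e, Generic properties and problems of minimizing measures of Lagrangian systems, Nonlinearity 9 (1996).
\bibitem{Pf} K. Pfaffelmoser, Global classical solutions of the Vlasov--Poisson system in three dimensions for general initial data, J. Differential Equations 95 (1992).
\bibitem{Re} G. Rein, Stationary and static stellar dynamic models with axial symmetry, Nonlinear Anal. 41 (2000).
\bibitem{Sc} A. Schulze, Existence of axially symmetric solutions to the Vlasov--Poisson system depending on Jacobi's integral, Commun. Math. Sci. 6 (2008).
\bibitem{Sh} M. Shibata, A new rearrangement inequality and its application for $L^2$-constraint minimizing problems, Math. Z. 287 (2017).
\bibitem{SW1} W. A. Strauss, Y. Wu, Steady states of rotating stars and galaxies, SIAM J. Math. Anal. 49 (2017).
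\bibitem{SW2} W. A. Strauss, Y. Wu, Global continuation of a Vlasov model of rotating galaxies, Kinet. Relat. Models 16 (2023).
\bibitem{St} R. S. Strichartz, Radon inversion---variations on a theme, Amer. Math. Monthly 89 (1982).
\bibitem{Wa} Y. Wang, Linear Hamiltonian theory and a local variational principle for the nonlinear stability of rotating gaseous stars, arXiv:2612.37131.
\bibitem{WZS} H. Wiechen, H. J. Ziegler, K. Schindler, Relaxation of collisionless self-gravitating matter: the lowest energy state, Mon. Not. R. Astron. Soc. 232 (1988).
\end{thebibliography}

\end{document}
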